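\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\dive}{\operatorname{div}}

\title[The hyperbolic log-convex density theorem]{A short proof of the hyperbolic log-convex density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L. Silini's theorem that centered balls solve the isoperimetric problem in $H^n_\R$ with a smooth, radial, strictly log-convex density. The comparison between different arcs of the profile curve, on which the earlier proof rests, is replaced by one integration by parts. The argument shows that the balls are the only solutions, and it also proves the Euclidean isoperimetric inequality of G. R. Chambers.
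\end{abstract}
\maketitle

\section{Introduction}

Let $(H^n_\R,g)$ be the $n$-dimensional hyperbolic space of curvature $-1$. Fix a point $o$, and write $r$ for the distance from $o$ and $B_s=\{r<s\}$. A \emph{strictly radially log-convex density} is a function
\[
f=e^{h(r)},\qquad h:\R\to\R\ \text{ smooth, even and strictly convex}.
\]
In particular $h''\geq0$, $h'>0$ on $(0,\infty)$, and $h(s)\to\infty$ as $s\to\infty$. To a set of finite perimeter $E$, with reduced boundary $\partial^*E$, we associate
\[
V_f(E)=\int_E f\,d\Haus^n,\qquad P_f(E)=\int_{\partial^*E}f\,d\Haus^{n-1}.
\]
We call $E$ \emph{isoperimetric} if $0<V_f(E)<\infty$ and $E$ has least $P_f$ among the sets of the same weighted volume. Section \ref{sec:proof} contains a new proof of the following result of L. Silini \cite[Theorem 1.1]{Silini}, to which we add the uniqueness statement.

\begin{theorem}\label{thm:main}
Let $f$ be a strictly radially log-convex density on $H^n_\R$. Then every ball $B_R$ is isoperimetric. Up to null sets, there are no other isoperimetric sets.
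\end{theorem}

The question originates in $\R^n$, with a conjecture of K. Brakke recorded by C. Rosales, A. Ca\~nete, V. Bayle and F. Morgan \cite{RCBM}. After partial results by A. Kolesnikov and R. Zhdanov \cite{KZ} and by A. Figalli and F. Maggi \cite{FM}, it was settled by G. R. Chambers \cite{Chambers}. I. McGillivray \cite{McG} treated the hyperbolic plane. Silini obtained all dimensions, and deduced that balls are optimal among Hopf-symmetric sets in the other rank one symmetric spaces of non-compact type. More recently, J. Bai and C. Xia \cite{BX} and F. Johne and L. Silini \cite{JS} proved Alexandrov-type theorems for special radial densities, such as $e^{|x|^2/4}$ on $\R^n$.

The proofs in \cite{Chambers,Silini} symmetrize a minimizer and cut its profile curve into three arcs. The first arc is controlled by approximating circles. The second is compared with the mirror image of the first, through a separate comparison lemma for each term of the weighted mean curvature. The third is shown to curl.

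We keep the reduction to a profile curve, as in \cite{MP,Chambers,Silini}. We also keep from \cite{Chambers,Silini} the idea of comparing its curvature $\kappa$ with the rotational principal curvature $\mu$. We describe the curve by its angle $\psi$ with the centered circles, as is done in dimension two in \cite{BDKS}. Let $y$ be the radius of the orbits of rotation. For a constant density, $y^{n-1}(\kappa-\mu)$ is, up to a factor, the classical first integral of Delaunay hypersurfaces, their flux; see \cite{Hsiang,KKMS}. The new step is to subtract from it the correction
\[
h'(r)\Bigl(\frac{y}{\sin\psi}\Bigr)^{n-1}\int_0^\psi\sin^n\tau\,d\tau .
\]
The difference increases as long as $\psi<\pi/2$, and once $\psi$ reaches $\pi/2$ it suffices to inspect signs. It follows that a profile other than a centered circle has $\kappa>\mu$ everywhere after its starting point. This is absurd, because it ends on the axis, where $\kappa=\mu$.

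The results used without proof are general ones: basic facts on sets of finite perimeter, the Sobolev inequality, the regularity theory for isoperimetric sets, and the perimeter inequality for spherical symmetrization. In Section \ref{sec:cor} we observe that the same proof covers the Euclidean inequality of \cite{Chambers}.

\begin{corollary}\label{cor}
Let $h$ be smooth, even and convex. Then centered balls are isoperimetric for the density $e^{h(r)}$, both in $H^n_\R$ and in $\R^n$.
\end{corollary}

\section{Preliminaries}

From now on $n\geq2$ and $m:=n-1$. The elementary case $n=1$ is treated in Remark \ref{rmk:one}.

\subsection{Existence and regularity of isoperimetric sets}

The next lemma is of a standard kind; see \cite{MP} for $\R^n$. We prove it for completeness.

\begin{lemma}\label{lem:exist}
Isoperimetric sets of every weighted volume exist, and each of them is bounded up to a null set.
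\end{lemma}

\begin{proof}
Let $V_f(F)$ and $P_f(F)$ be finite, and put $v(s)=V_f(F\setminus B_s)$. For almost every $s$ we have $|v'(s)|=\int_{F\cap\partial B_s}f\,d\Haus^{m}$ and
\begin{equation}\label{eq:cut}
P_f(F\cap B_s)\leq P_f(F)+|v'(s)|,\qquad
P_f(F\cap B_s)+P_f(F\setminus B_s)=P_f(F)+2|v'(s)|.
\end{equation}
Since $|\nabla f|=h'f\leq(h'+m\coth r)f=\dive(f\partial_r)$, the divergence theorem gives $\int_{F\cap B_s}|\nabla f|\leq P_f(F\cap B_s)$. Letting $s\to\infty$ along a sequence with $v'(s)\to0$, we get $\int_F|\nabla f|\leq P_f(F)$. So $f\mathbf 1_F$ has total variation at most $2P_f(F)$. The Sobolev inequality $\|u\|_{L^{n/m}}\leq C|Du|(H^n_\R)$ for $u\in BV(H^n_\R)$ (see \cite[Chapter 8]{Hebey}) now yields
\begin{equation}\label{eq:tail}
V_f(F\setminus B_s)\leq e^{-h(s)/m}\int_Ff^{n/m}\leq e^{-h(s)/m}\bigl(2CP_f(F)\bigr)^{n/m}\qquad(s\geq0).
\end{equation}
A minimizing sequence subconverges in $L^1_{\rm loc}$, and by \eqref{eq:tail} it loses no volume at infinity. As $P_f$ is lower semicontinuous, the limit is isoperimetric.

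Now let $F$ be isoperimetric and $s$ large. The volume $v(s)$ missing from $F\cap B_s$ can be restored at a cost of at most $C'v(s)$ in perimeter, by the flow of a fixed compactly supported field $X$ with $\int_{\partial^*F}f\,g(X,\nu)\neq0$. Hence $P_f(F)\leq P_f(F\cap B_s)+C'v(s)$. We combine this with \eqref{eq:cut}, and with \eqref{eq:tail} for the set $F\setminus B_s$ and radius $0$. For some $c>0$ and almost every large $s$, we find
\[
c\,v(s)^{m/n}\leq P_f(F\setminus B_s)\leq2|v'(s)|+C'v(s).
\]
Since $v(s)\to0$, we have $(v^{1/n})'\leq-c/(4n)$ for almost every large $s$ with $v(s)>0$. So $v$ eventually vanishes.
\end{proof}

Let $\nu$ be the outer unit normal and $H$ the sum of the principal curvatures, positive on spheres. The following statement holds for any smooth positive density on a Riemannian manifold; see \cite[Section 3, in particular 3.10]{Morgan} and \cite[Part III]{Maggi}.

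\begin{theorem}[Regularity]\label{thm:reg}
After a change on a null set, an isoperimetric set $E$ is open and $\partial E=\overline{\partial^*E}$. Outside a closed singular set of Hausdorff dimension at most $n-8$, empty if $n\leq7$, the boundary is a smooth embedded hypersurface on which
\begin{equation}\label{eq:cmc}
H+\partial_\nu\ln f=\lambda
\end{equation}
for a constant $\lambda$. At each point of $\partial E$ the set $E$ has a tangent cone. This is a nontrivial perimeter-minimizing cone in $\R^n$, whose boundary has the same regularity, with $H=0$. If the cone is a half-space, the point is regular.
\end{theorem}

\subsection{Spherical symmetrization}

Fix a geodesic through $o$, the \emph{axis}, and let $\theta$ be the angle at $o$ measured from one of its halves. The symmetrization of a set meets each sphere $\partial B_s$ in a cap $\{\theta<\theta(s)\}$ with the same area as the original slice. In $\R^n$, for sets of finite volume and perimeter, this operation does not increase the perimeter inside $\{|x|\in I\}$, for any Borel set $I\subset(0,\infty)$ \cite[Theorem 1.1]{CPS}. In the Poincar\'e ball centered at $o$, the functionals $V_f$ and $P_f$ are the Euclidean ones with radial weights. Therefore the symmetrization of a bounded isoperimetric set is isoperimetric.

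Let $E$ be such a symmetrized set, normalized as in Theorem \ref{thm:reg}.

\begin{lemma}\label{lem:smooth}
The boundary $\partial E$ has no singular points.
\end{lemma}

\begin{proof}
We may assume $n\geq8$. Rotating a point off the axis produces an $(n-2)$-sphere, so all singular points lie on the axis. A tangent cone at such a point is rotationally symmetric, and hence smooth off the axis for the same reason. There its boundary consists of round cones. A round cone of opening angle $\theta_0$ has $|H|=(n-2)|\cot\theta_0|/|x|$, so $\theta_0=\pi/2$. The tangent cone is thus a half-space, and the point is regular.
\end{proof}

\subsection{The profile curve}

Let $\rho=\max_{\overline E}r$. Since the slices of $E$ are caps, the point $x^\star$ with $r=\rho$ and $\theta=0$ lies on $\partial E$, and $\nu(x^\star)=\partial_r$. Take a totally geodesic plane containing the axis. On it we use polar coordinates $(r,\theta)$ and the orthonormal frame $e_r=\partial_r$, $e_\theta=\partial_\theta/\sinh r$.

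By symmetry, $\nu$ is tangent to this plane at the points where $\partial E$ meets it. The intersection therefore consists of smooth closed curves, which cross the axis at right angles. Follow the curve through $x^\star$ by arclength, in the direction $e_\theta$, until it first returns to the axis. This gives a smooth arc $\gamma$ defined on $[0,a]$, with $r>0$ and $0<\theta<\pi$ on $(0,a)$.

On $[0,a)$ define a smooth angle $\psi$, with $\psi(0)=0$, by
\[
\nu=\cos\psi\,e_r+\sin\psi\,e_\theta,\qquad\dot\gamma=-\sin\psi\,e_r+\cos\psi\,e_\theta .
\]
The indicator function of $E$ is nonincreasing in $\theta\in(0,\pi)$, so $\sin\psi\geq0$. Hence $0\leq\psi\leq\pi$.

Set $y=\sinh r\sin\theta$, the radius of the orbit of a point under rotation about the axis. The principal curvatures of $\partial E$ along $\gamma$ are the curvature $\kappa$ of $\gamma$, given by $\nabla_{\dot\gamma}\nu=\kappa\dot\gamma$, and $\mu=\partial_\nu y/y$ with multiplicity $n-2$. (For $n=2$ this formula is the definition of $\mu$.) Explicitly,
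\begin{equation}\label{eq:curv}
\kappa=\dot\psi+\cos\psi\coth r,\qquad\mu=\cos\psi\coth r+\sin\psi\,\frac{\cot\theta}{\sinh r}.
\end{equation}
We write
\[
D:=\kappa-\mu .
\]

\begin{lemma}\label{lem:id}
The function $D$ extends continuously to $[0,a]$, with $D(0)=D(a)=0$. Moreover $\lambda>0$, and on $(0,a)$ we have
\begin{gather}
D+m\mu+h'(r)\cos\psi=\lambda,\label{eq:A}\\
\dot\mu=D\,\frac{\dot y}{y},\label{eq:B}\\
\sin\psi\,\frac{\dot y}{y}=\mu\cos\psi-\coth r.\label{eq:C}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eq:A} is \eqref{eq:cmc}. In the hyperboloid model $y$ is a linear coordinate, so $\nabla^2y=y\,g$. Hence
\[
\tfrac{d}{dt}(y\mu)=\tfrac{d}{dt}\partial_\nu y=\nabla^2y(\dot\gamma,\nu)+\kappa\dot y=\kappa\dot y,
\]
which is \eqref{eq:B}. At both endpoints $y=\partial_\nu y=0$ and $\dot y=\pm1$, so the same formula and l'H\^opital's rule give $\mu\to\kappa$. Equation \eqref{eq:C} is the identity $\partial_ry=y\coth r$, written with $e_r=\cos\psi\,\nu-\sin\psi\,\dot\gamma$. Finally $\dot\psi(0)\geq0$, so $\kappa(0)>0$ and $\lambda=m\kappa(0)+h'(\rho)>0$.
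\end{proof}

\section{The proof}\label{sec:proof}

We must show that $r$ is constant along $\gamma$. Two lemmas accomplish this.

\begin{lemma}\label{lem:dichotomy}
Either $r$ is constant along $\gamma$, or $0<\psi<\pi$ on $(0,a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:curv} and \eqref{eq:A}, on $(0,a)$ the triple $(r,\theta,\psi)$ solves the smooth system
\[
\dot r=-\sin\psi,\quad\dot\theta=\frac{\cos\psi}{\sinh r},\quad
\dot\psi=\lambda-\bigl(m\coth r+h'(r)\bigr)\cos\psi-(m-1)\sin\psi\,\frac{\cot\theta}{\sinh r}.
\]
Suppose $\psi(t_0)\in\{0,\pi\}$ for some $t_0\in(0,a)$. This is an extremum of $\psi$, so $\dot\psi(t_0)=0$. Freezing $r$ and $\psi$ at their values at $t_0$, and letting $\theta$ be affine, then gives a solution with the same data at $t_0$. By uniqueness, $r$ is constant.
\end{proof}

\begin{lemma}[The umbilic lemma]\label{lem:umbilic}
If $0<\psi<\pi$ on $(0,a)$, then $D>0$ on $(0,a]$.
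\end{lemma}

We postpone its proof to Section \ref{sec:umbilic} and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $R>0$. By Lemma \ref{lem:exist} there is an isoperimetric set of weighted volume $V_f(B_R)$. Let $F$ be any such set and $E$ its symmetrization. Since $D(a)=0$, Lemmas \ref{lem:dichotomy} and \ref{lem:umbilic} force $r\equiv\rho$ along $\gamma$. Thus $\partial B_\rho\subset\partial E$, and
\[
P_f(B_\rho)\leq P_f(E)\leq P_f(B_R).
\]
As $s\mapsto P_f(B_s)$ is strictly increasing, $\rho\leq R$. So $E$ is contained in $B_R$ and has the same weighted volume, that is, $E=B_R$ up to a null set. Symmetrization preserves the area of each spherical slice, so $F=B_R$ up to a null set as well.
\end{proof}

\subsection{Proof of the umbilic lemma}\label{sec:umbilic}

Assume $0<\psi<\pi$ on $(0,a)$. Let $a_0\in(0,a]$ be the largest number such that $\psi<\pi/2$ on $(0,a_0)$.

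\begin{proposition}\label{prop:first}
We have $D>0$ on $(0,a_0]$.
\end{proposition}

\begin{proof}
On $(0,a_0)$ consider the positive functions
\[
W=h'(r)\Bigl(\frac{y}{\sin\psi}\Bigr)^{m},\qquad\Phi=\int_0^\psi\sin^{m+1}\tau\,d\tau .
\]
Using \eqref{eq:B}, then \eqref{eq:A} and $\dot r=-\sin\psi$, we get
\begin{equation}\label{eq:flux}
\begin{split}
\frac{d}{dt}(y^mD)&=y^m(\dot D+m\dot\mu)=-y^m\frac{d}{dt}\bigl(h'(r)\cos\psi\bigr)\\
&=y^mh''(r)\sin\psi\cos\psi+W\dot\Phi\ \geq\ W\dot\Phi .
\end{split}
\end{equation}
The sign of $\dot\Phi$ is unknown, so we move the derivative onto $W$. By \eqref{eq:C} and the formula for $\kappa$ in \eqref{eq:curv},
\[
\frac{d}{dt}\ln\frac{y}{\sin\psi}
=\frac{\mu\cos\psi-\coth r-\cos\psi\,(\kappa-\cos\psi\coth r)}{\sin\psi}
=-D\cot\psi-\sin\psi\coth r .
\]
Since $h'(r)$ is positive and nonincreasing along $\gamma$, it follows that $\dot W<-mWD\cot\psi$. Now put
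\[
M:=y^mD-W\Phi,\qquad b:=m\,h'(r)\cos\psi\,\frac{\Phi}{\sin^{m+1}\psi}\geq0 .
\]
Then \eqref{eq:flux} gives
\begin{equation}\label{eq:M}
\dot M\geq-\Phi\dot W>m\Phi WD\cot\psi=b\,y^mD\geq bM .
\end{equation}
Because $\psi<\pi/2$, we have $\Phi\leq\frac\pi2\sin^{m+1}\psi$. Hence $b$ is bounded, and $W\Phi\leq\frac\pi2h'(r)y^m$, so that $M(t)\to0$ as $t\to0$. By \eqref{eq:M}, the function $M(t)\exp(-\int_0^tb)$ increases strictly from $0$. So $M$ is positive and increasing on $(0,a_0)$. As $y^mD\geq M$ there, and $y^mD$ is continuous on $[0,a]$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:umbilic}]
Suppose the lemma fails, and let $a_1$ be the first zero of $D$ in $(0,a]$. By Proposition \ref{prop:first}, $a_0<a_1$, and so $\psi(a_0)=\pi/2$. At any time in $[a_0,a_1)$ at which $\psi=\pi/2$, equations \eqref{eq:curv} and \eqref{eq:A} give
\[
m\dot\psi=m\kappa=\lambda+(m-1)D>0 .
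\]
So $\psi$ can only cross $\pi/2$ upwards, and $\cos\psi<0$ on $(a_0,a_1)$. By \eqref{eq:C} and \eqref{eq:B}, on this interval
\begin{equation}\label{eq:sign}
\mu>0\quad\Longrightarrow\quad\dot y<0\quad\Longrightarrow\quad\dot\mu<0 .
\end{equation}
On the other hand, \eqref{eq:A} at $a_0$ and in the limit $t\uparrow a_1$ gives
\[
m\mu(a_0)=\lambda-D(a_0)<\lambda\leq m\mu(a_1).
\]
Thus the maximum of $\mu$ on $[a_0,a_1]$ is positive and is attained at some $t_*>a_0$. By \eqref{eq:sign}, $\mu$ is strictly decreasing just before $t_*$, a contradiction.
\end{proof}

\begin{remark}\label{rmk:one}
For $n=1$, identify $H^1_\R$ with $\R$ and let $\Psi(x)=\int_0^xf$. The function $J=f\circ\Psi^{-1}$ is even, and it is strictly convex because $J'=h'\circ\Psi^{-1}$. A set $F$ of finite perimeter and weighted volume $v$ is, up to a null set, a finite union of bounded intervals. If $p<q$ are its extreme endpoints, then $\Psi(q)-\Psi(p)\geq v$, and so
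\[
P_f(F)\geq J(\Psi(q))+J(-\Psi(p))\geq2J(v/2).
\]
Equality holds throughout exactly for the centered interval. This proves Theorem \ref{thm:main} for $n=1$.
\end{remark}

\section{Log-convex densities in $H^n_\R$ and $\R^n$}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor}]
For strictly convex $h$, the proof of Theorem \ref{thm:main} applies in $\R^n$ after replacing $\sinh r$ by $r$ and $\coth r$ by $1/r$. The only other change is that $\nabla^2y=0$ in Lemma \ref{lem:id}.

Let now $h$ be convex, in either space. For a bounded competitor $F$, apply the strictly convex case to $h(r)+\varepsilon r^2$ and let $\varepsilon\to0$. This gives $P_f(F)\geq P_f(B_R)$, where $V_f(B_R)=V_f(F)$. For a general $F$, apply this inequality to $F\cap B_s$ and use the first part of \eqref{eq:cut} along a sequence $s\to\infty$ with $v'(s)\to0$.
\end{proof}

\end{document}
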